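\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{intromain}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\mt}{\mathtt{t}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bb}{b\uparrow_p b}
\newcommand{\bbb}{b\uparrow_p b\uparrow_p b}

\title{Semantic Factorization and Descent\\ via the Interchange Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

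\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a morphism of a $2$-category, admitting a codensity monad and a
two-dimensional cokernel diagram. Lucatelli Nunes proved that, if the coface
$\delta^0$ of this diagram preserves the Kan extension $\ran_p p$, then factoring
$p$ through the Eilenberg--Moore object of the monad is the same as factoring it
through the lax descent object of the diagram. We give a short proof of this
theorem in its full generality. The proof uses no adjunctions: it applies one
consequence of the interchange law three times. We then show that the hypothesis
is also necessary, and that it holds exactly when $\ran_p p$ is absolute.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\emph{Descent theory} and \emph{monad theory} both try to recover the domain of a
functor from objects of its codomain equipped with extra structure. In the first
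theory this structure is a descent datum, and in the second it is the action of a
monad. Each is subject to an identity equation and an associativity equation. The
B\'enabou--Roubaud theorem~\cite{BR} identifies the two kinds of structure for the
change-of-base functors of a bifibration satisfying the Beck--Chevalley condition.

By the work of Street on monads~\cite{St72} and on weighted limits~\cite{St76},
both kinds of structure make sense in an arbitrary $2$-category $\A$. A morphism
$p\colon e\to b$ then has two factorizations, whenever the objects involved exist:
\[
e\xrightarrow{\ p^{\HH}\ } b^{\HH}\xrightarrow{\ d\ } b
\qquad\text{and}\qquad
e\xrightarrow{\ p^{\mt}\ } b^{\mt}\xrightarrow{\ u\ } b .
\]
The first is the \emph{semantic lax descent factorization}. Its middle object is
the lax descent object of the \emph{two-dimensional cokernel diagram} $\HH_p$,
which starts with the coprojections $\delta^0,\delta^1\colon b\to\bb$ into the
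opcomma object of $p$ along itself (see~\cite{Za,LN22}). The second is the
\emph{semantic factorization}. Its middle object is the Eilenberg--Moore object of
the codensity monad $\mt$ carried by $\ran_p p$ (see~\cite{Du,St72}). Our subject is
the following result of Lucatelli Nunes~\cite[Theorem~4.8]{LN22}.

\begin{intromain}
Suppose that $\HH_p$ and $\ran_p p$ exist, and that $\delta^0$ preserves
$\ran_p p$. If one of the two factorizations of $p$ exists, then so does the
other, and they are isomorphic.
\end{intromain}

The proof in~\cite{LN22} rests on two adjunctions. A lemma comparing Kan
extensions along $p$ with Kan extensions along $\delta^0$, combined with the
Dubuc--Street adjoint functor theorem, shows that a certain morphism $\ell$ is left
adjoint to $\delta^0$. A second adjunction, with left adjoint $\ell_\ast$, is built
on the pushout $\bbb$ by gluing a unit and checking the triangle identities. The
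descent equations are then compared with the algebra equations by taking mates.

We know of no other proof of the theorem in this generality. Two related results
of the same author concern right adjoints. By~\cite{LN21}, a right adjoint functor
that forgets descent data is monadic. The formal B\'enabou--Roubaud
theorem~\cite[Theorem~C]{LN26} compares algebras with invertible descent data for an
augmented pseudocosimplicial object, assuming left adjoints to the augmentation and
to the first cofaces, and a Beck--Chevalley condition. In the Main Theorem, $p$
need not have an adjoint and descent data need not be invertible.

The proof given here needs neither of the two adjunctions, nor the results used to
obtain them, nor the two-dimensional universal property of the pushout. We use the
hypothesis once, to write the universal $2$-cell $\alpha$ of $\bb$ in terms of the
universal $2$-cell $\gamma$ of $\ran_p p$ as
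\[
\alpha=\delta^0\gamma\cdot\kappa p .
\]
By the interchange law, an equation of this shape that holds for $\alpha$ holds for
every $2$-cell $\delta^1h\Rightarrow\delta^0k$ (Lemma~\ref{transfer}). We apply this
to the displayed equation, to the equation defining the codegeneracy of $\HH_p$, and
to the equation defining its middle coface. The first application gives the
bijection between the two kinds of structure, the second matches the identity
equations, and the third matches the associativity equations.

The morphisms $\ell$ and $\ell_\ast$, the comparison $\beta\mapsto\ell\beta$ and the
reduction to hom-categories are taken from~\cite{LN22}. So is the treatment of the
identity equation: Lemma~\ref{transfer} abstracts the way in which the two auxiliary
$2$-cells of~\cite[Lemma~4.6]{LN22} are used there. Our contribution is to show
that this device, together with $\kappa$, proves the whole theorem. Behind the lemma
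is Linton's view~\cite{Li} of an algebra as an object that carries the natural
operations of $p$ and obeys their equations.

Sections~\ref{sec:cokernel} and~\ref{sec:semantic} recall the definitions of the two
factorizations. Section~\ref{sec:main} proves the Main Theorem
(Theorem~\ref{main}) from these definitions and the Yoneda lemma. The remainder is
not needed for that proof. In~\ref{sec:condition} we prove the converse of the
theorem, and in Section~\ref{sec:monadicity} we recover the characterization of
monadicity given in~\cite{LN22}.

\section{Opcomma objects and the two-dimensional cokernel diagram}\label{sec:cokernel}

We fix a $2$-category $\A$ and a morphism $p\colon e\to b$. Juxtaposition denotes
composition of morphisms and whiskering. A dot denotes vertical composition, and
binds less tightly than juxtaposition. For $2$-cells
$\beta\colon h\Rightarrow k\colon x\to y$ and
$\xi\colon w\Rightarrow w'\colon y\to z$, the \emph{interchange law} reads
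\begin{equation}\label{interchange}
\xi k\cdot w\beta=w'\beta\cdot\xi h .
\end{equation}
As in~\cite{LN22}, all limits and colimits are strict.

\subsection{Opcomma objects}
An \emph{opcomma object} of $p$ along itself is an object $\bb$, with morphisms
$\delta^0,\delta^1\colon b\to\bb$ and a $2$-cell
$\alpha\colon\delta^1p\Rightarrow\delta^0p$, having the following two properties.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Given $f,g\colon b\to y$ and $\sigma\colon fp\Rightarrow gp$, exactly
one $w\colon\bb\to y$ satisfies $w\delta^1=f$, $w\delta^0=g$ and $w\alpha=\sigma$.
\item\label{O2} Given $w,w'\colon\bb\to y$ and
$\xi_i\colon w\delta^i\Rightarrow w'\delta^i$ ($i=0,1$) with
$\xi_0p\cdot w\alpha=w'\alpha\cdot\xi_1p$, exactly one $\xi\colon w\Rightarrow w'$
satisfies $\xi\delta^0=\xi_0$ and $\xi\delta^1=\xi_1$.
\end{enumerate}

\subsection{The two-dimensional cokernel diagram}
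Suppose that $\A$ has $\bb$, and also the pushout $\bbb$ of $\delta^0$ and $\delta^1$.
We name the coprojections of the pushout $\partial^0$ and $\partial^2$, so that
\begin{equation}\label{pushout}
\partial^2\delta^0=\partial^0\delta^1 .
\end{equation}
By~\ref{O1}, morphisms $s^0$ and $\partial^1$ are defined by
\begin{align}
s^0\delta^1&=\id_b, & s^0\delta^0&=\id_b, & s^0\alpha&=\id_p,\label{defs}\\
\partial^1\delta^1&=\partial^2\delta^1, & \partial^1\delta^0&=\partial^0\delta^0, &
\partial^1\alpha&=\partial^0\alpha\cdot\partial^2\alpha .\label{defd}
\end{align}
These data form the \emph{two-dimensional cokernel diagram} $\HH_p$:
\[
\xymatrix@C=5em{
b\ar@<2ex>[r]^-{\delta^0}\ar@<-2ex>[r]_-{\delta^1} &
{\bb}\ar[l]|-{s^0}\ar@<2ex>[r]^-{\partial^0}\ar[r]|-{\partial^1}
\ar@<-2ex>[r]_-{\partial^2} &
{\bbb}
}
\]

\subsection{Lax descent objects}
For an object $x$, let $\Desc(x)$ be the following category. An object is a pair
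$(h\colon x\to b,\ \beta\colon\delta^1h\Rightarrow\delta^0h)$ satisfying the identity
and associativity equations
\begin{equation}\label{descent}
s^0\beta=\id_h,\qquad \partial^1\beta=\partial^0\beta\cdot\partial^2\beta .
\end{equation}
A morphism $(h,\beta)\to(h',\beta')$ is a $2$-cell $\xi\colon h\Rightarrow h'$ with
$\delta^0\xi\cdot\beta=\beta'\cdot\delta^1\xi$. Precomposition makes $\Desc$ a
$2$-functor $\A^{\op}\to\Cat$, and forgetting $\beta$ is a $2$-natural transformation
$\Desc\to\A(-,b)$. By~\eqref{defs} and~\eqref{defd}, the pair $(p,\alpha)$ lies in
$\Desc(e)$.

\begin{defi}[Semantic lax descent factorization]\label{def:descent}
A \emph{lax descent object} of $\HH_p$ is an object $b^{\HH}$ with a $2$-natural
isomorphism $\A(-,b^{\HH})\cong\Desc$. The forgetful transformation then corresponds
to a morphism $d\colon b^{\HH}\to b$, and $(p,\alpha)$ to a morphism
$p^{\HH}\colon e\to b^{\HH}$. We call $p=dp^{\HH}$ the \emph{semantic lax descent
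factorization} of $p$.
\end{defi}

This is the weighted limit of~\cite[Section~2]{LN22}, in the representable form given
there. The coherence $2$-cells that occur for a general diagram are identities for
$\HH_p$.

\section{Codensity monads and the semantic factorization}\label{sec:semantic}

\subsection{Kan extensions}
Let $t\colon b\to b$ and $\gamma\colon tp\Rightarrow p$. For $f,g\colon b\to y$,
consider the function
\begin{equation}\label{kan}
\A(b,y)(f,gt)\longrightarrow\A(e,y)(fp,gp),\qquad
\tau\longmapsto g\gamma\cdot\tau p .
\end{equation}
The pair $(t,\gamma)$ is a \emph{right Kan extension} $\ran_p p$ if~\eqref{kan} is
bijective for $g=\id_b$ and all $f$. A morphism $g$ \emph{preserves} this extension
if~\eqref{kan} is bijective for that $g$ and all $f$. The extension is
\emph{absolute} if every morphism with domain $b$ preserves it.

If $(t,\gamma)=\ran_p p$, there are unique $2$-cells $\eta\colon\id_b\Rightarrow t$
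and $m\colon tt\Rightarrow t$ with
\begin{equation}\label{monad}
\gamma\cdot\eta p=\id_p,\qquad \gamma\cdot mp=\gamma\cdot t\gamma .
\end{equation}
They make $\mt=(b,t,m,\eta)$ a monad, the \emph{codensity monad} of
$p$~\cite{Du,St72}.

\subsection{Eilenberg--Moore objects}
For an object $x$, let $\Alg(x)$ be the following category. An object is a pair
$(h\colon x\to b,\ a\colon th\Rightarrow h)$ satisfying the identity and associativity
equations
\begin{equation}\label{algebra}
a\cdot\eta h=\id_h,\qquad a\cdot mh=a\cdot ta .
\end{equation}
A morphism $(h,a)\to(h',a')$ is a $2$-cell $\xi\colon h\Rightarrow h'$ with
$\xi\cdot a=a'\cdot t\xi$. Again we obtain a $2$-functor $\Alg\colon\A^{\op}\to\Cat$
with a forgetful transformation to $\A(-,b)$. By~\eqref{monad}, the pair $(p,\gamma)$
lies in $\Alg(e)$.

\begin{defi}[Semantic factorization]\label{def:semantic}
An \emph{Eilenberg--Moore object} of $\mt$ is an object $b^{\mt}$ with a $2$-natural
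isomorphism $\A(-,b^{\mt})\cong\Alg$. The forgetful transformation then corresponds
to a morphism $u\colon b^{\mt}\to b$, and $(p,\gamma)$ to a morphism
$p^{\mt}\colon e\to b^{\mt}$. We call $p=up^{\mt}$ the \emph{semantic factorization}
of $p$.
\end{defi}

\section{Main theorems}\label{sec:main}

In this section, $\HH_p$ and $(t,\gamma)=\ran_p p$ are assumed to exist.
Using~\ref{O1}, define $\ell\colon\bb\to b$ by
\[
\ell\delta^1=t,\qquad \ell\delta^0=\id_b,\qquad \ell\alpha=\gamma .
\]

\begin{lem}[Transfer]\label{transfer}
Let $w,w'\colon\bb\to y$ satisfy $w\delta^0=w'\delta^0$, and let
$\tau\colon w\delta^1\Rightarrow w'\delta^1$. If $w\alpha=w'\alpha\cdot\tau p$, then
\[
w\beta=w'\beta\cdot\tau h
\]
for all $h,k\colon x\to b$ and all $\beta\colon\delta^1h\Rightarrow\delta^0k$.
\end{lem}
\begin{proof}
By~\ref{O2}, there is $\xi\colon w\Rightarrow w'$ with $\xi\delta^1=\tau$ and
$\xi\delta^0=\id$. By the interchange law,
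$w\beta=\xi\delta^0k\cdot w\beta=w'\beta\cdot\xi\delta^1h=w'\beta\cdot\tau h$.
\end{proof}

\begin{theo}\label{representable}
Suppose that some $2$-cell $\kappa\colon\delta^1\Rightarrow\delta^0t$ satisfies
\begin{equation}\label{kappa}
\alpha=\delta^0\gamma\cdot\kappa p .
\end{equation}
Then $(h,\beta)\mapsto(h,\ell\beta)$, $\xi\mapsto\xi$ is a $2$-natural isomorphism
$\Desc\cong\Alg$. It commutes with the forgetful transformations and sends
$(p,\alpha)$ to $(p,\gamma)$.
\end{theo}
\begin{proof}
Applying $\ell$ to~\eqref{kappa} gives $\gamma=\gamma\cdot\ell\kappa p$. Hence
$\ell\kappa=\id_t$, by the universal property of $(t,\gamma)$.

\medskip\noindent\emph{1. The bijection.}
By~\eqref{kappa}, Lemma~\ref{transfer} applies to
$(w,w',\tau)=(\id,\delta^0\ell,\kappa)$. So every
$\beta\colon\delta^1h\Rightarrow\delta^0k$ satisfies
\begin{equation}\label{normal}
\beta=\delta^0\ell\beta\cdot\kappa h .
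\end{equation}
Conversely, $\ell(\delta^0a\cdot\kappa h)=a$ for every $a\colon th\Rightarrow k$, since
$\ell\kappa=\id_t$. Thus $\beta\mapsto\ell\beta$ is a bijection from the $2$-cells
$\delta^1h\Rightarrow\delta^0k$ to the $2$-cells $th\Rightarrow k$.

In the next two steps, $\beta\colon\delta^1h\Rightarrow\delta^0h$ is an arbitrary
$2$-cell and $a=\ell\beta$.

\medskip\noindent\emph{2. Identity.}
By~\eqref{defs} and~\eqref{monad}, $s^0\alpha=\id_p=\ell\alpha\cdot\eta p$. So
Lemma~\ref{transfer} applies to $(s^0,\ell,\eta)$ and gives $s^0\beta=a\cdot\eta h$.
The identity equations in~\eqref{descent} and~\eqref{algebra} are therefore
equivalent.

\medskip\noindent\emph{3. Associativity.}
Put $v=\partial^0\delta^0$ and
$\varphi=\partial^0\kappa t\cdot\partial^2\kappa\colon
\partial^2\delta^1\Rightarrow vtt$, a composite that exists by~\eqref{pushout}. Then
\begin{align}
\partial^0\beta\cdot\partial^2\beta
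 &=va\cdot\partial^0(\kappa h\cdot\delta^1a)\cdot\partial^2\kappa h
   &&\text{by \eqref{normal} and \eqref{pushout}}\notag\\
 &=va\cdot\partial^0(\delta^0ta\cdot\kappa th)\cdot\partial^2\kappa h
   &&\text{by \eqref{interchange}}\notag\\
 &=v(a\cdot ta)\cdot\varphi h .\label{outer}
\end{align}
The case $\beta=\alpha$, together with~\eqref{defd} and~\eqref{monad}, says that
\[
\partial^1\alpha=v(\gamma\cdot t\gamma)\cdot\varphi p
=v\ell\alpha\cdot(vm\cdot\varphi)p .
\]
Since $\partial^1\delta^0=v=v\ell\delta^0$, Lemma~\ref{transfer} applies to
$(\partial^1,v\ell,vm\cdot\varphi)$ and gives
\begin{equation}\label{middle}
\partial^1\beta=v(a\cdot mh)\cdot\varphi h .
\end{equation}
By~\eqref{outer} and~\eqref{middle}, associativity of $a$ implies associativity of
$\beta$. For the converse, note that $t\ell\delta^0=\ell\delta^1$, so the pushout
gives $\ell_\ast\colon\bbb\to b$ with $\ell_\ast\partial^2=t\ell$ and
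$\ell_\ast\partial^0=\ell$. We have $\ell_\ast v=\id_b$ and
$\ell_\ast\varphi=\ell\kappa t\cdot t\ell\kappa=\id_{tt}$. Hence $\ell_\ast$
sends~\eqref{outer} to $a\cdot ta$ and~\eqref{middle} to $a\cdot mh$, and
associativity of $\beta$ implies associativity of $a$.

\medskip\noindent\emph{4. Morphisms.}
Steps 1--3 give a bijection between the objects of $\Desc(x)$ and those of $\Alg(x)$.
Let $(h,\beta)$ and $(h',\beta')$ be objects of $\Desc(x)$, and let
$\xi\colon h\Rightarrow h'$. By Step~1 with $k=h'$, the equation
$\delta^0\xi\cdot\beta=\beta'\cdot\delta^1\xi$ is equivalent to its image under
$\ell$, which is $\xi\cdot\ell\beta=\ell\beta'\cdot t\xi$. So we have an isomorphism of
categories $\Desc(x)\cong\Alg(x)$ over $\A(x,b)$. It is $2$-natural in $x$ because
postcomposition with $\ell$ commutes with precomposition, and it sends $(p,\alpha)$
to $(p,\ell\alpha)=(p,\gamma)$.
\end{proof}

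\begin{theo}[Main Theorem]\label{main}
Suppose that $\delta^0$ preserves $\ran_p p$. Then $b^{\HH}$ exists if and only if
$b^{\mt}$ exists. In that case there is an isomorphism $j\colon b^{\HH}\to b^{\mt}$
with $uj=d$ and $jp^{\HH}=p^{\mt}$.
\end{theo}
\begin{proof}
The function~\eqref{kan} is surjective for $f=\delta^1$ and $g=\delta^0$, so some
$\kappa$ satisfies~\eqref{kappa}. By Theorem~\ref{representable}, $\Desc\cong\Alg$.
Hence one of these $2$-functors is representable if and only if the other is, and the
Yoneda lemma then turns the isomorphism into an isomorphism
$j\colon b^{\HH}\to b^{\mt}$. Compatibility with the forgetful transformations says
that $uj=d$, and $(p,\alpha)\mapsto(p,\gamma)$ says that $jp^{\HH}=p^{\mt}$.
\end{proof}

\begin{rem}
Theorem~\ref{representable} does not require $b^{\HH}$ or $b^{\mt}$ to exist. Its
isomorphism sends $(pg,\alpha g)$ to $(pg,\gamma g)$ for every $g\colon x\to e$, so it
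also proves the statement on hom-categories in~\cite[Theorem~4.7]{LN22}. Since $\A$ is
arbitrary, the dual theorems follow on replacing $\A$ by $\A^{\op}$,
$\A^{\mathrm{co}}$ or $\A^{\mathrm{coop}}$.
\end{rem}

\subsection{Necessity of the preservation condition}\label{sec:condition}
Examples in~\cite[Section~4]{LN22} show that the hypothesis of Theorem~\ref{main}
cannot simply be omitted. We now show that it cannot be weakened at all. The
equivalence of the first three conditions below is akin, in dual form, to the
description of absolute liftings by comma objects in~\cite[Section~3.5]{RV}. The point
here is their equivalence with the fourth.

\begin{theo}[Converse]\label{converse}
The following conditions on $p$ are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c1} The extension $\ran_p p$ is absolute.
\item\label{c2} The morphism $\delta^0$ preserves $\ran_p p$.
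\item\label{c3} Some $\kappa\colon\delta^1\Rightarrow\delta^0t$
satisfies~\eqref{kappa}.
\item\label{c4} Some $2$-natural isomorphism $\Desc\cong\Alg$ commutes with the
forgetful transformations and sends $(p,\alpha)$ to $(p,\gamma)$.
\end{enumerate}
In particular, when both factorizations of $p$ exist, they are isomorphic if and only
if $\ran_p p$ is absolute.
\end{theo}
\begin{proof}
The implications \ref{c1}$\Rightarrow$\ref{c2}$\Rightarrow$\ref{c3} hold by
definition, and \ref{c3}$\Rightarrow$\ref{c4} is Theorem~\ref{representable}.

\ref{c3}$\Rightarrow$\ref{c1}. Given $f,g\colon b\to y$ and
$\sigma\colon fp\Rightarrow gp$, let $w$ be as in~\ref{O1}. Applying $w$
to~\eqref{kappa} gives $\sigma=g\gamma\cdot w\kappa p$, so~\eqref{kan} is surjective.
If $\sigma=g\gamma\cdot\tau p$, then Lemma~\ref{transfer} applies to $(w,g\ell,\tau)$.
Taking $h=\id_b$, $k=t$ and $\beta=\kappa$, we get
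$w\kappa=g\ell\kappa\cdot\tau=\tau$. So~\eqref{kan} is injective.

\ref{c4}$\Rightarrow$\ref{c3}. Let $(t,\beta)\in\Desc(b)$ correspond to the free
algebra $(t,m)\in\Alg(b)$. By naturality, $(tp,\beta p)$ corresponds to $(tp,mp)$.
By~\eqref{monad}, $\gamma$ is a morphism $(tp,mp)\to(p,\gamma)$ in $\Alg(e)$. It is
therefore a morphism $(tp,\beta p)\to(p,\alpha)$ in $\Desc(e)$, that is,
$\delta^0\gamma\cdot\beta p=\alpha\cdot\delta^1\gamma$. For
$\kappa=\beta\cdot\delta^1\eta$ we obtain
\[
\delta^0\gamma\cdot\kappa p=\alpha\cdot\delta^1(\gamma\cdot\eta p)=\alpha .
\]

Finally, when $b^{\HH}$ and $b^{\mt}$ exist, the Yoneda lemma identifies the
isomorphisms in~\ref{c4} with the isomorphisms between the two factorizations.
\end{proof}

\begin{rem}
Let $p$ be the functor from a small category $e$ to the terminal category. Then
$t$ is the identity, and $\ran_p p$ is absolute exactly when the identity cone over
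every constant diagram of shape $e$ is a limit cone. This holds if and only if $e$ is
connected. So the two factorizations of $p$ agree precisely for connected $e$, which
accounts for the example $e=(\mathbb{R},\leq)$ and the counterexample
$e=\mathsf{1}\sqcup\mathsf{1}$ in~\cite[Section~4]{LN22}.
\end{rem}

\section{Application to monadicity}\label{sec:monadicity}

Following~\cite{LN22}, call $p$ \emph{monadic} if its semantic factorization exists
and $p^{\mt}$ is an equivalence. Call $p$ \emph{effective faithful} if its semantic lax
descent factorization exists and $p^{\HH}$ is an equivalence. Under the hypothesis of
Theorem~\ref{main} these two properties are equivalent, since $p^{\mt}=jp^{\HH}$. This
yields the characterization of monadicity in~\cite[Section~5]{LN22}.

\begin{coro}[Monadicity]
Suppose that $\HH_p$ exists. Then $p$ is monadic exactly when it is an effective
faithful right adjoint.
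\end{coro}
\begin{proof}
Suppose first that $l\dashv p$, with unit $\nu$ and counit $\varepsilon$, and put
$(t,\gamma)=(pl,p\varepsilon)$. By the triangle identities,
$\sigma\mapsto\sigma l\cdot f\nu$ is inverse to~\eqref{kan} for all $f$ and $g$. So
Theorem~\ref{main} applies, and a right adjoint $p$ is monadic if and only if it is
effective faithful.

It remains to see that a monadic $p$ is a right adjoint. The free-algebra adjunctions
between $\A(x,b)$ and $\Alg(x)$ are $2$-natural in $x$, so $u$ has a left adjoint by
the Yoneda lemma. As $p^{\mt}$ is an equivalence, $p=up^{\mt}$ has one too.
\end{proof}

\end{document}
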